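\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate,geometry,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Van der Waals universality of few-body spectra}
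\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that the spectrum of \(N\) atoms with deep van der Waals
potentials, observed at any finite resolution in the scattering length,
is asymptotically independent of the short-range forces. The number of
particles, their masses and their statistics are arbitrary. The pair
potentials have a repulsive core of radius of order \(\eps\) and a tail
\(-C_6/r^6\), and many-body forces as strong as the pair wells are allowed.
After averaging over an arbitrarily short interval of the two-body phase
that tunes the scattering length, the spectral measures and propagators
converge as \(\eps\downarrow0\). So does the resonance spectrum at the
\(N\)-particle threshold, from which the Efimov three-body parameter is
read off. The limits depend only on the masses, the coefficients \(C_6\)
and the scattering lengths. With arbitrarily weak two-body losses, no
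averaging is needed. The proof shows that, in the presence of such losses,
no probability flux reaches a multiple collision.
\end{abstract}

\section{Introduction}

The Efimov effect fixes the rate at which three-particle levels accumulate,
but not their position. The position is described by the three-body
parameter, which was long expected to depend on all details of the
short-range forces. Experiments with cold atoms suggest instead that it is
fixed by the van der Waals tail of the pair potential. We prove a form of
this \emph{van der Waals universality} that is exact in the limit of deep
potentials and holds for every number of particles.

\subsection{Main contributions}
The paper establishes four results.
\begin{itemize}
\item[(N1)] The \(N\)-particle operator with pair potentials \(-C_6/r^6\)
and partially absorbing two-body boundary conditions is maximal
dissipative. Its definition contains no three-body or higher parameter.
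\item[(N2)] This operator is the limit of Schr\"odinger operators with deep
pair potentials and weak two-body losses, for all cores and many-body
forces in a class that includes the Lennard-Jones model.
\item[(N3)] Without losses, the spectral measures and propagators,
averaged over any interval of the two-body phase, have universal limits.
\item[(N4)] The same holds for the spectral density at each fixed energy
\(E\le0\), including the threshold.
\end{itemize}

\subsection{Relation to previous results}
The effect predicted by Efimov \cite{Efimov} was established rigorously in
\cite{Yafaev,Tamura}. The logarithmic counting law is due to Sobolev
\cite{Sobolev}; for lattice operators see \cite{ALM}. Our starting point is
the work of Lakaev \cite{Lakaev}, who showed for a lattice model that an
additional short-range interaction, strong enough to bind a pair, leaves
the counting coefficient unchanged. That coefficient does not see the
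position of the levels. We ask when the spectrum itself is insensitive to
short-range interactions and to the pair states that they create. In the
zero-range limit it is not: a free three-body parameter appears
\cite{MF,BHK}.

Van der Waals universality was discovered experimentally
\cite{Berninger}. Wang, D'Incao, Esry, and Greene \cite{WDEG} confirmed it
numerically, to about \(15\%\), for potentials with up to ten \(s\)-wave
bound states. They attributed the remaining variation to a finite
probability of reaching short distances. Further numerical and approximate
treatments are given in \cite{SRZ,WWDG,NEU,Mestrom}. We know of no earlier
proof, even for \(N=3\), that a model-independent limit exists.

For two particles, singular attractive potentials were treated by Case
\cite{Case} and Nelson \cite{Nelson}. Gribakin and Flambaum \cite{GF}
related the short-range phase to the scattering length, Gao \cite{Gao}
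observed that it is insensitive to angular momentum, and Idziaszek and
Julienne \cite{IJ} used the partially absorbing boundary condition.
Section~\ref{sec:pair} records these facts in the form that we need.

Several ideas in the proof come from elsewhere. Replacing an average by a
complex coupling constant is the idea behind spectral averaging \cite{SW}.
Our multipliers are of Morawetz type, as in \cite{PV}, and the cluster
regions resemble those of Graf \cite{Graf}. The blow-up of a multiple
collision is modelled on McGehee's \cite{McGehee} and leads to potentials
homogeneous of degree zero \cite{Herbst,HMV}. For such potentials Herbst
and Skibsted \cite{HS} proved that unstable hyperbolic channels carry no
quantum states. Section~\ref{sec:multi} proves a result of this kind for
critical points that are not isolated and may be degenerate. It combines
the \L ojasiewicz inequality with Dyatlov's device \cite{Dyatlov} of
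quantizing the defining functions of an invariant manifold.

\subsection{Model, notation, and main result}
Let \(N\ge3\) and \(m_1,\dots,m_N>0\). Equip
\(X=\{x\in\R^{3N}:\sum m_ix_i=0\}\) with the norm
\(|x|^2=2\sum m_i|x_i|^2\), so that the kinetic energy is \(-\Delta\).
The relative motion of a pair \(\alpha\) defines a three-dimensional
subspace \(X^\alpha\). Let \(r_\alpha(x)\) be the length of the orthogonal
projection of \(x\) onto it. Fix coefficients \(c_\alpha>0\) and put
\[
U=\sum_\alpha c_\alpha r_\alpha^{-6},\qquad
\rho=U^{-1/6}\asymp\min_\alpha r_\alpha .
\]

\begin{definition}[Short-range model]\label{def:model}
A short-range model consists of real functions
\(v_\alpha\in C^2(0,\infty)\), \(w_\alpha\in C^1(0,\infty)\) and
\(v_*\in C^1(X)\) with the following properties, for some
\(\gamma\in(0,2]\).
\begin{enumerate}[(i)]
\item The function \(v_\alpha\) has exactly one zero \(\xi_\alpha\), with
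\(v_\alpha'(\xi_\alpha)<0\), and \(\liminf_{\xi\downarrow0}v_\alpha>0\).
As \(\xi\to\infty\),
\(\partial^j(v_\alpha+c_\alpha\xi^{-6})=O(\xi^{-6-\gamma-j})\) for \(j\le2\).
\item The function \(w_\alpha\) has a positive lower bound on each bounded
interval, \(w_\alpha\le Cv_\alpha\) near \(0\), and
\(\partial^jw_\alpha=O(\xi^{-6-j})\) as \(\xi\to\infty\) for \(j\le1\).
\item If \(\rho_2\) is the second smallest of the \(r_\alpha\), then
\(|v_*|+(1+\rho)|\nabla v_*|\le C(1+\rho)^{-\gamma}(1+\rho_2)^{-6}\).
\end{enumerate}
\end{definition}

The Hamiltonian is \(-\Delta+V_\eps\), where
\begin{equation}\label{eq:V}
V_\eps(x)=\sum_\alpha\bigl[\eps^{-6}v_\alpha(r_\alpha/\eps)
-\lambda_\alpha\eps^{-4}w_\alpha(r_\alpha/\eps)\bigr]+\eps^{-6}v_*(x/\eps).
\end{equation}
The number of \(s\)-wave pair states is of order \(\eps^{-2}\), and
\(\lambda_\alpha\) tunes the scattering length. For example,
\(v=c(\xi^{-12}-\xi^{-6})\) and \(w=c\xi^{-12}\) give the Lennard-Jones
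potential \(c(\sigma^6r^{-12}-r^{-6})\) with
\(\sigma^6=\eps^6(1-\lambda\eps^2)\), as used in \cite{WDEG,Mestrom}.
Higher dispersion terms and a damped Axilrod--Teller force are also allowed.

We replace \(\lambda_\alpha\) by a phase \(\varphi_\alpha\). Let
\(\vartheta_\alpha(\eps)\in[0,\pi)\) be congruent modulo \(\pi\) to
\(\eps^{-2}\int_{\xi_\alpha}^\infty|v_\alpha|^{1/2}-\pi/4\), and set
\begin{equation}\label{eq:phase}
\varphi_\alpha=\vartheta_\alpha(\eps)+\beta_\alpha\lambda_\alpha,\qquad
\beta_\alpha=\frac12\int_{\xi_\alpha}^\infty w_\alpha|v_\alpha|^{-1/2}\,d\xi .
\end{equation}
Write \(H_\eps(\varphi)\) for the Hamiltonian with phases
\(\varphi=(\varphi_\alpha)\), and \(\varphi+\tau=(\varphi_\alpha+\tau)\).
By Lemma~\ref{lem:wkb}, the limiting scattering length of the pair
\(\alpha\) is given by the Gribakin--Flambaum formula
\[
\mathsf a_\alpha=\frac{\Gamma(3/4)}{\sqrt2\,\Gamma(5/4)}\,
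r_{\mathrm{vdW},\alpha}\bigl[1+\cot(\varphi_\alpha-3\pi/8)\bigr],
\qquad r_{\mathrm{vdW},\alpha}=\tfrac12c_\alpha^{1/4}.
\]
Thus a real phase modulo \(\pi\) is equivalent to a scattering length, and
\(\varphi_\alpha=3\pi/8\) is the zero-energy resonance. A positive
imaginary part describes two-body losses.

\paragraph*{Notation.}
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{ll}
\hline
Symbol & Meaning\\ \hline
\(R=|x|\) & hyperradius\\
\(\cC=\{\rho=0\}\) & collision set\\
\(\cL=-\Delta-U\) & limiting differential expression\\
\(e(u)=\rho^2|\nabla u|^2+\rho^{-4}|u|^2\) & flux density per unit of \(\log\rho\)\\
\(\cD(\varphi)\), \(H(\varphi)\) & finite-flux class and limit operator (Definition~\ref{def:D})\\
\hline
\end{tabular}
\end{center}

\begin{theorem}[Van der Waals universality]\label{thm:main}
Fix \(N\), the masses and the coefficients \(c_\alpha\). The following
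limits exist for every short-range model, and they are the same for all
models.
\begin{enumerate}[(i)]
\item Let \(\Im\varphi_\alpha>0\) for all \(\alpha\). Then \(H(\varphi)\)
is maximal dissipative, and as \(\eps\downarrow0\),
\[
(H_\eps(\varphi)-z)^{-1}\to(H(\varphi)-z)^{-1},\qquad
e^{-itH_\eps(\varphi)}\to e^{-itH(\varphi)}
\]
strongly, for \(\Im z>0\) and \(t\ge0\).
\item Let \(\varphi\) be real. For every bounded interval \(I\subset\R\)
and every bounded continuous function \(\Phi\), the operators
\[
\int_I\Phi\bigl(H_\eps(\varphi+\tau)\bigr)\,d\tau
\]
converge strongly as \(\eps\downarrow0\).
\item Let \(\varphi\) be real, let \(E\le0\), and let \(f\in L^2(X)\) have
compact support. The positive measures
\begin{equation}\label{eq:loss}
\Im\ip f{(H_\eps(\varphi+\tau)-E-i\eta)^{-1}f}\,d\tau
\end{equation}
converge vaguely on \(\R\) as \(\eps\downarrow0\) and \(\eta\downarrow0\),
with no relation required between \(\eps\) and \(\eta\).
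\end{enumerate}
\end{theorem}

If the data are invariant under permutations of identical particles, all
assertions restrict to the bosonic and fermionic subspaces. This covers
three identical bosons, and two identical fermions with a third particle.
The average in (ii) also gives information at individual scattering lengths.

\begin{corollary}[Universality of narrow levels]\label{cor:narrow}
Let \(\varphi\) be real, \(\|f\|=1\) and \(0<\eta<1\). Let \(J\) be a
compact interval inside an open interval \(J'\). Suppose that, for one
short-range model,
\[
\limsup_{\eps\downarrow0}\frac1{|I|}\int_I
\|\mathbf1_J(H_\eps(\varphi+\tau))f\|^2\,d\tau>1-\eta^2 .
\]
Then for every model and all sufficiently small \(\eps\), one has
\(\|\mathbf1_{J'}(H_\eps(\varphi+\tau))f\|^2\ge1-\eta\) for all
\(\tau\in I\) outside a set of measure at most \(\eta|I|\).
\end{corollary}

We do not prove convergence at a single real phase, and we do not compute
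the limits numerically; see Section~\ref{sec:end}.

\subsection{Experimental context}
Experiments scan the scattering length and record the loss of atoms into
deeply bound molecules. A peak appears where a few-body level crosses the
threshold. For broad Feshbach resonances the first trimer peak lies near
\(-9\,r_{\mathrm{vdW}}\) in several atomic species \cite{Berninger,WDEG};
tetramer peaks have also been observed \cite{Ferlaino}. The density in
\eqref{eq:loss} is half the rate at which a localized source \(f\) emits
at energy \(E\), so at \(E=0\) it is a loss spectrum of this kind. By
part~(iii), this spectrum, smoothed with any fixed resolution, converges
to a curve that depends only on the source and on van der Waals two-body data.

\subsection{Proof strategy and organisation}
The resolvent is analytic in \(\tau\), so an average over real phases can
be moved into the upper half-plane. There the absorption bounds the flux
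at distances of order \(\eps\). An induction over clusters carries this
bound to all larger distances. Every limit of resolvents therefore has
finite flux and satisfies the two-body boundary conditions.

The main point is uniqueness in this class. Flux that reaches a multiple
collision without passing through binary collisions must concentrate at
central configurations, that is, at critical points of \(U\) on the unit
sphere. All of these are unstable, and the uncertainty principle excludes
the concentration.

Sections~\ref{sec:model} and~\ref{sec:pair} define the operators and treat
one pair. Section~\ref{sec:flux} proves the flux estimate, and
Section~\ref{sec:multi} treats multiple collisions.
Section~\ref{sec:conv} proves Theorem~\ref{thm:main}.
Appendix~\ref{app} contains the proofs of two technical lemmas.

\begin{remark}[Notation and conventions]
Inner products are antilinear in the first argument. An operator \(H\) is
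dissipative if \(\Im\ip u{Hu}\le0\). Constants \(c,C>0\) do not depend on
\(\eps\) or on the scale parameter \(\delta\), unless a subscript says so.
Auxiliary letters are local to the section in which they are introduced.
\end{remark}

\section{Hamiltonians and cluster decompositions}\label{sec:model}

\subsection{The regular Hamiltonians}
Definition~\ref{def:model} gives \(v_\alpha\ge-C\) and
\(0<w_\alpha\le C(1+(v_\alpha)_+)\). Hence, for bounded \(\varphi\) and
small \(\eps\), the form of \(-\Delta+V_\eps\) is closed and sectorial on
\[
\Bigl\{u\in H^1(X):\sum_\alpha\int(v_\alpha)_+(r_\alpha/\eps)|u|^2<\infty\Bigr\},
\]
and \(\Re V_\eps\ge-C\eps^{-6}\). The operators \(H_\eps(\varphi)\) form a
holomorphic family of type (B) \cite[Ch.~VII]{Kato}. They are self-adjoint
for real \(\varphi\) and dissipative when all \(\Im\varphi_\alpha\ge0\).
On \(\{\rho>\eps\}\) we have \(V_\eps=-U-n_1-n_2\), where \(n_1\) is real and
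\begin{equation}\label{eq:n}
|n_1|+\rho|\nabla n_1|\le C_0(\eps/\rho)^\gamma U,\qquad |n_2|\le C_0\eps^2U .
\end{equation}

\subsection{The limiting Hamiltonian}
For the inductions we use a slightly wider setting. A \emph{system} is a
Euclidean space \(X\) spanned by finitely many three-dimensional subspaces
\(X^\alpha\) with pairwise trivial intersections, together with numbers
\(c_\alpha>0\). The definitions of \(U,\rho,\cC,\cL\) and \(e(u)\) apply to
any system. Either there is a single pair or \(\dim X\ge6\). Put
\(X_\alpha=(X^\alpha)^\perp\).

\begin{definition}[Finite-flux class]\label{def:D}
The space \(\cD(\varphi)\) consists of the functions
\(u\in L^2(X)\cap H^2_{\mathrm{loc}}(X\setminus\cC)\) with the following
properties, where \(\cL u\) is computed on \(X\setminus\cC\).
\begin{itemize}
\item[(D1)] \(\int\min(\rho,1)^3|\cL u|^2<\infty\).
\item[(D2)] \(\sup_{0<\delta\le1}\int_{\delta\le\rho\le2\delta}e(u)<\infty\).
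\item[(D3)] Let \(\alpha\) be a pair and \(Y\) a spherical harmonic on the
unit sphere of \(X^\alpha\). Let \(g\in C_c^\infty(X_\alpha)\) be supported
away from \(\{r_\beta=0\}\) for all \(\beta\ne\alpha\). Then
\(u_{Y,g}(r)=r\iint u(r\omega+y)Y(\omega)g(y)\,d\omega\,dy\) satisfies, for
some \(A\in\C\),
\[
\lim_{\delta\downarrow0}\delta^{-4}\int_\delta^{2\delta}
\Bigl|u_{Y,g}(r)-Ar^{3/2}\cos\Bigl(\frac{\sqrt{c_\alpha}}{2r^2}
-\varphi_\alpha\Bigr)\Bigr|^2dr=0 .
\]
\end{itemize}
If \(X=X^\alpha\), the function \(g\) is omitted. The operator
\(H(\varphi)\) is \(\cL\) with domain \(\{u\in\cD(\varphi):\cL u\in L^2\}\).
\end{definition}

Summing (D2) over dyadic \(\delta\) gives \(\int_{\rho\le1}\rho\,e(u)<\infty\).
Since
\begin{equation}\label{eq:current}
\rho\,e(u)=\rho^3|\nabla u|^2+\rho^{-3}|u|^2\ge2|u||\nabla u|,
\end{equation}
this bound and elliptic regularity on \(\{\rho\ge1\}\) show that
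\(\bar u\,\cL u\) and \(|u||\nabla u|\) are integrable on \(X\).

The class \(\cD(\varphi)\) is invariant under multiplication by
\(\chi\in C_c^\infty(X)\). For (D3), write
\(\chi(r\omega+y)=\chi(y)+O(r)\) and bound the remainder by (D2).
For real \(\chi\),
\begin{equation}\label{eq:ims}
\Im\ip{\chi u}{\cL(\chi u)}
=\Im\int\chi^2\bar u\,\cL u-\Im\int\bar u\,\nabla(\chi^2)\cdot\nabla u .
\end{equation}

\subsection{Cluster regions}
A \emph{cluster} \(a\) is a nonzero sum \(X^a\) of pair subspaces.
Inclusions between clusters refer to these subspaces. Write \(x=x^a+x_a\)
with \(x^a\in X^a\) and \(x_a\perp X^a\). For \(0<\delta\le1\) put
\[
d_a=\Bigl(\delta^{-2}+\sum_{\alpha\not\subset a}r_\alpha(x_a)^{-2}\Bigr)^{-1/2},
\qquad \varrho_a=\frac{|x^a|}{d_a}.
\]
The function \(d_a\) depends only on \(x_a\), and
\(|\partial^jd_a|\le C_jd_a^{1-j}\). One always has \(\rho\le C|x^a|\), and
\begin{equation}\label{eq:sep}
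r_\alpha(x)\ge d_a/2\qquad\text{if }\varrho_a\le\tfrac12
\text{ and }\alpha\not\subset a .
\end{equation}

\begin{lemma}[Covering]\label{lem:cover}
For each \(\kappa\in(0,1/4]\) there is \(\kappa_0\in(0,1)\), independent of
\(\delta\), such that the sets
\(G_a=\{\varrho_a\le\kappa,\ \rho\ge\kappa_0|x^a|\}\) have the following
properties.
\begin{enumerate}[(i)]
\item They cover \(\{0<\rho\le\kappa_0\delta\}\).
\item If \(\varrho_a(x)\le2\kappa\) and
\(\kappa_0/4\le\rho/|x^a|\le\kappa_0/2\), then \(x\in G_{a'}\) and
\(\varrho_{a'}(x)\ge c\) for some \(a'\subsetneq a\).
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let \(m=\min r_\alpha\), let \(J\) be the number of pairs, and let \(M\)
be large. One of the intervals \((mM^j,mM^{j+1}]\), \(0\le j<J\), contains
no \(r_\alpha\). Let \(a\) be spanned by the pairs with
\(r_\alpha\le mM^j\). Then \(|x^a|\le CmM^j\), and
\(r_\alpha(x_a)\ge mM^{j+1}/2\) for \(\alpha\not\subset a\). If \(\kappa_0\)
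is small in terms of \(M\), then also \(\delta\ge mM^J\) and
\(\rho\ge\kappa_0|x^a|\). Hence \(\varrho_a\le C/M\le\kappa\).

(ii) By (i), \(x\in G_{a'}\) for some \(a'\). Then
\(|x^{a'}|\le\rho/\kappa_0\le|x^a|/2\), so \(a'\ne a\). Every pair
\(\alpha\subset a'\) has \(r_\alpha<d_a/2\), so \(a'\subset a\) by
\eqref{eq:sep}. A pair contained in \(a\) but not in \(a'\) gives
\(d_{a'}\le2|x^a|\). Finally, \(|x^{a'}|\ge c\rho\ge c\kappa_0|x^a|/4\).
\end{proof}

\section{The two-particle problem}\label{sec:pair}

\subsection{Boundary condition and flux}
We drop the index \(\alpha\). Put \(\zeta(r)=\sqrt c/(2r^2)\) and
\(l_\ell=-\partial_r^2+\ell(\ell+1)r^{-2}-cr^{-6}\). The Hankel functions
of order \((2\ell+1)/4\) and argument \(\zeta\), multiplied by \(\sqrt r\),
give solutions of \(l_\ell j=0\) with
\[
j_\pm=r^{3/2}e^{\pm i\zeta}(1+O(r^2)),\qquad j_-=\overline{j_+},\qquad
\Im(j_-j_+')=-\sqrt c .
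\]
Set \(j_\varphi=\frac12(e^{-i\varphi}j_++e^{i\varphi}j_-)\).

\begin{lemma}[Flux at a binary collision]\label{lem:pair}
Let \(l_\ell u=F\), where \(r^{3/2}F\) is integrable near \(0\). The
asymptotic condition in \textup{(D3)} holds for \(u\) if and only if
\(j_\varphi u'-j_\varphi'u\to0\) as \(r\downarrow0\). In that case, if
\(u\) vanishes for large \(r\),
\[
\Im\int_0^\infty\bar uF\,dr=-\tfrac12\sqrt c\,|A|^2\sinh(2\Im\varphi).
\]
\end{lemma}

\begin{proof}
Write \(u=A_+j_++A_-j_-\) and \(u'=A_+j_+'+A_-j_-'\). Then
\(|A_\pm'|\le Cr^{3/2}|F|\), so \(A_\pm\) have limits at \(0\). The
function \(e^{2i\zeta}\) averages to zero on dyadic intervals as they
shrink. Hence each of the two conditions says that
\(A_\pm(0)=\frac12Ae^{\mp i\varphi}\) for some \(A\). Finally,
\(\Im\int_r^\infty\bar uF=\Im(\bar uu')(r)
=-\sqrt c\,(|A_+(r)|^2-|A_-(r)|^2)\).
\end{proof}

\subsection{Convergence of the regular solutions}

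\begin{lemma}[Limit of the zero-energy solutions]\label{lem:wkb}
Fix \(\ell\) and \(\varphi\in\C\), and define \(\lambda\) by
\eqref{eq:phase}. For small \(\eps\) the equation
\[
-j''+\bigl[\ell(\ell+1)r^{-2}+\eps^{-6}v(r/\eps)
-\lambda\eps^{-4}w(r/\eps)\bigr]j=0
\]
has a solution \(j_\eps\) such that \(r^{-1}j_\eps Y\) is locally in the
form domain for every spherical harmonic \(Y\) of degree \(\ell\). These
solutions are uniformly bounded on \((0,1]\) and converge to
\(j_\varphi\) in \(C^1_{\mathrm{loc}}(0,\infty)\).
\end{lemma}

The proof is a WKB computation and is given in Appendix~\ref{app}.
No uniformity in \(\ell\) will be needed.

\section{Flux estimates}\label{sec:flux}
Let \(A\) be a real vector field, let \(q,n\) be real functions, and put
\(g=\operatorname{div}A-2q\). Integration by parts gives
\begin{multline}\label{eq:mult}
\Re\int\overline{(2A\cdot\nabla u+gu)}\,(-\Delta-n)u\\
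=\int\Bigl\{2\nabla A(\nabla u,\nabla u)-2q|\nabla u|^2
+(A\cdot\nabla n+2qn)|u|^2-\tfrac12(\Delta g)|u|^2\Bigr\},
\end{multline}
where \(\nabla A(\xi,\xi)=\Re\sum\partial_iA_j\,\xi_i\bar\xi_j\).
For a cluster \(a\), let \(\nabla_a^\perp u\) be the component of
\(\nabla u\) orthogonal to \(x^a\), and put
\[
G_a'=\{\varrho_a\le\kappa,\ \rho\ge\kappa_0|x^a|/2\}\supset G_a .
\]

\begin{proposition}[Propagation of flux bounds]\label{prop:flux}
There are constants \(\kappa,L,C\), depending only on the system, \(\gamma\)
and \(C_0\), with the following property. Let \(u\in H^2(\{\rho>\eps\})\)
solve \((\cL-n_1-n_2)u=F\) there, with \(n_1,n_2\) as in \eqref{eq:n}.
For \(0<\delta\le1\) put
\[
B_\delta=\int_{L\eps\le\rho\le2L\eps}e(u)
+\int_{L\eps\le\rho\le\delta}\bigl(\rho^3|F|^2+|u|^2\bigr).
\]
Then for every cluster \(a\),
\begin{equation}\label{eq:cluster}
\int_{G_a'\cap\{\rho\ge2L\eps\}}
\bigl(\varrho_a^{1/2}e(u)+\rho^2|\nabla_a^\perp u|^2\bigr)\le CB_\delta .
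\end{equation}
In particular, with \(C_1=2/\kappa_0\),
\begin{equation}\label{eq:shell}
\int_{\delta\le\rho\le2\delta}e(u)\le CB_{C_1\delta},
\qquad 2L\eps\le\delta\le1/C_1 .
\end{equation}
\end{proposition}

\begin{proof}
We prove \eqref{eq:cluster} by induction on \(\dim X^a\). Write
\(r=|x^a|\), \(d=d_a\) and \(\varrho=\varrho_a\). Let \(\chi\ge0\) be smooth
and nonincreasing, equal to one on \([0,\kappa]\) and to zero on
\([2\kappa,\infty)\). Define
\begin{gather*}
Y=r^4\nabla\log\varrho=r^2x^a-r^4\nabla\log d,\\
b=\chi(\varrho)\exp\bigl(-\varrho^{1/2}+(\eps/r)^{\gamma/2}\bigr),\qquad
\theta=\tfrac12\varrho^{1/2}+\tfrac\gamma2(\eps/r)^{\gamma/2}.
\end{gather*}
Let \(\zeta\) be the product of two smooth cutoffs. The first rises from
zero to one as \(\rho/r\) goes from \(\kappa_0/4\) to \(\kappa_0/2\), and
the second does so as \(\rho\) goes from \(L\eps\) to \(2L\eps\). Apply
\eqref{eq:mult} with
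\[
A=-\zeta bY,\qquad q=-\zeta br^2(3-\theta/2),\qquad n=U+n_1 .
\]
For small \(\kappa\) and large \(L\), on \(\supp(\zeta b)\) we have
\(\rho\asymp r\), \(\rho\le\delta\) and \(\theta\le1\). There the
derivatives of order \(j\) of \(\zeta b\) and \(\theta\) are \(O(r^{-j})\).
Hence \(|\Delta g|\le C\), and all integrals converge.

\emph{The region \(\zeta=1\).}
Split \(\xi\) into its component \(\xi_r\) along \(x^a\) and the remainder
\(\xi^\perp\). We have \(r\nabla\log\varrho=x^a/r+O(\varrho)\) and
\(\nabla Y=\nabla(r^2x^a)+O(\varrho r^2)\). The derivative of \(\chi\)
contributes a nonnegative multiple of \(|\xi\cdot\nabla\varrho|^2\) to
\(\nabla A\). Therefore
\[
\nabla A(\xi,\xi)\ge br^2\bigl[(\theta-3)|\xi_r|^2-|\xi^\perp|^2
-C\varrho|\xi|^2\bigr].
\]
The part of \(U\) due to pairs in \(a\) is homogeneous of degree \(-6\) in
\(x^a\) and independent of \(x_a\). By \eqref{eq:sep}, the rest is
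\(O(d^{-6})\) and has gradient \(O(d^{-7})\). Thus
\(A\cdot\nabla U=br^2U(6+O(\varrho^6))\). Apart from the terms containing
\(n_1\) or \(\Delta g\), the integrand on the right of \eqref{eq:mult} is
consequently at least
\[
br^2\bigl[(\theta-C\varrho)(|\nabla u|^2+U|u|^2)+2|\nabla_a^\perp u|^2\bigr].
\]
This constant \(C\) is independent of \(\kappa\) and \(\kappa_0\). We fix
\(\kappa\) so that \(C\varrho\le\theta/2\) for \(\varrho\le2\kappa\), which
also fixes \(\kappa_0\). The expression is then at least
\(cb(\theta e(u)+\rho^2|\nabla_a^\perp u|^2)\). The terms with \(n_1\) are
at most \(CL^{-\gamma/2}b\theta e(u)\) in absolute value.

On the left of \eqref{eq:mult}, \((-\Delta-n)u=F+n_2u\). Since
\(|\chi'|\le C\chi^{1/2}\),
\[
|2A\cdot\nabla u+gu|\le C\rho^2\bigl(b\,e(u)^{1/2}+b^{1/2}|u|\bigr).
\]
For any \(\iota>0\), the integrand on the left is therefore at most
\[
\iota b\theta e(u)+C_\iota b\,\theta^{-1}\rho^4|F+n_2u|^2+C|u|^2 .
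\]
We have \(\theta\ge c\rho\), because \(r\le\varrho\), and also
\(\theta\ge c\eps/\rho\). The middle term is thus at most
\(C_\iota\rho^3|F|^2+C_\iota L^{-2}b\theta e(u)\). Choosing first \(\iota\)
small and then \(L\) large absorbs all multiples of \(b\theta e(u)\).

\emph{The region \(0<\zeta<1\).}
Both integrands are bounded by \(C(e(u)+\rho^3|F|^2+|u|^2)\). At each point
of this region in \(\supp b\), either \(\rho\le2L\eps\) or
Lemma~\ref{lem:cover}(ii) applies. In the second case the induction
hypothesis bounds the integral of \(e(u)\); this case does not occur when
\(a\) is a single pair. This proves \eqref{eq:cluster}.

For \eqref{eq:shell}, use \eqref{eq:cluster} with \(C_1\delta\) in place of
\(\delta\). The shell is covered by the sets \(G_a\), and on it
\(\varrho_a\ge|x^a|/(C_1\delta)\ge c\).
\end{proof}

\section{Absence of flux at multiple collisions}\label{sec:multi}
This section proves the following statement. It uses no boundary condition.

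\begin{proposition}[No flux at the total collision]\label{prop:noflux}
Let \(n=\dim X\ge6\). If \(u\in L^2\cap H^2_{\mathrm{loc}}(X\setminus\cC)\)
has compact support and satisfies \textup{(D1)} and \textup{(D2)}, then
\[
\lim_{\delta\downarrow0}\frac1\delta\int_{\delta\le R\le2\delta}|u||\nabla u|=0 .
\]
\end{proposition}

\subsection{Concentration at central configurations}
Apply Proposition~\ref{prop:flux} with \(n_1=n_2=0\) and \(\delta=1\), and
let \(\eps\downarrow0\). By (D1) and (D2), \(B_1\) remains bounded. The
cluster \(X\) gives the first of the following estimates, in which
\(\nabla^\perp\) is the angular gradient:
\begin{equation}\label{eq:two}
\int_{R\le\kappa,\ \rho\ge\kappa_0R/2}R^2|\nabla^\perp u|^2<\infty,\qquad
\int_{R\le1,\ \rho<\kappa_0R}(\rho/R)^{1/2}e(u)<\infty .
\end{equation}
For the second, a point of the region lies in some \(G_a\) with
\(X^a\ne X\). Then \(d_a\le R\), so \(\varrho_a\ge c\rho/R\).

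Let \(W\) be the restriction of \(U\) to the unit sphere \(S\), and put
\[
\Omega=\{\omega\in S:\rho(\omega)>\kappa_0/2\},\qquad
\cK=\{\omega\in S:\rho(\omega)\ge\kappa_0,\ \nabla W(\omega)=0\}.
\]
The set \(\cK\) is compact.

\begin{lemma}[Integrability away from \(\cK\)]\label{lem:away}
For each compact \(M\subset\Omega\setminus\cK\), the density \(e(u)\) is
integrable over \(\{R\le\kappa,\ x/R\in M\}\).
\end{lemma}

\begin{proof}
It suffices to work near one point \(\omega_0\). If
\(\rho(\omega_0)<\kappa_0\), use \eqref{eq:two}. Otherwise take
\(\chi\in C_c^\infty(\Omega)\), equal to one near \(\omega_0\), with
\(\nabla W\ne0\) on its support. Put
\[
A=R^3\chi(\omega)^2\nabla W(\omega),\qquad q=-\iota R^2\chi(\omega)^2 .
\]
Then \(A\cdot\nabla U=R^{-4}\chi^2|\nabla W|^2\). Since \(A\perp x\),
\[
|\nabla A(\xi,\xi)|\le CR^2\bigl(\chi^2|\xi_r||\xi^\perp|+|\xi^\perp|^2\bigr).
\]
For small \(\iota>0\), the integrand on the right of \eqref{eq:mult}, with
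potential \(U\), is at least
\(c\chi^2e(u)-CR^2|\nabla^\perp u|^2-C|u|^2\). The integrand on the left is
at most \(C(R^3|\cL u|^2+R\,e(u))\), which is integrable. Multiply \(A\)
and \(q\) by a cutoff to \(\delta\le R\le\kappa\). Its contribution is
bounded uniformly in \(\delta\) by (D2). Now let \(\delta\downarrow0\) and
use \eqref{eq:two}.
\end{proof}

\begin{lemma}[Instability]\label{lem:unstable}
At every point of \(\cK\), the Hessian of \(W\) has a positive eigenvalue.
\end{lemma}

\begin{proof}
We have \(\Delta U=30\sum c_\alpha r_\alpha^{-8}\), and \(r_\alpha\le1\) on
\(S\). In polar coordinates, \(\Delta U=\Delta_SW+(48-6n)W\) on \(S\).
Hence \(\Delta_SW\ge(6n-18)W>0\).
\end{proof}

\subsection{Semiclassical reduction}
Introduce the variables
\[
t=R^{-2},\qquad s=\log t,\qquad h=t^{-1}=e^{-s},\qquad
u=R^{(4-n)/2}v(t,\omega).
\]
All integrals in \(s\) are taken over a half-line of large \(s\). Over
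\(\Omega\), the measure \(e(u)\,dx\) is comparable to
\((|v|^2+|v_t|^2+|h\nabla v|^2)\,ds\,d\omega\). Let \(\cN(s)^2\) be the
integral of this bracket over \(\Omega\). By (D2) and \eqref{eq:two},
\begin{equation}\label{eq:N}
\sup_{s_0}\int_{s_0}^{s_0+1}\cN^2\,ds<\infty,\qquad
\int\|h\nabla v\|_{L^2(\Omega)}^2\,ds<\infty .
\end{equation}

Call a scalar function of \(s\) \emph{negligible} if its \(L^1\) norm on
\([s_0,s_0+1]\) is \(O(e^{-cs_0})\) for some \(c>0\). For functions with
values in \(L^2\), use the \(L^2\) norm on this interval instead. In
particular, \(hs^C\cN^2\) is negligible. A direct computation gives
\begin{equation}\label{eq:v}
4v_{tt}+h^2\Delta_Sv+Wv=g,\qquad
g=-R^{4+n/2}\cL u-\tfrac14n(4-n)h^2v .
\end{equation}
By (D1) and \eqref{eq:N}, the function \(h^{-1}g\) is negligible, with
\(c=1/4\).

We use the semiclassical Weyl quantization \(\Op\) \cite{Zworski} in charts
in which the surface measure is Lebesgue measure. Phase-space points are
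written \(\xi=(y,\eta)\), and
\(\{a,b\}=\partial_\eta a\cdot\partial_yb-\partial_ya\cdot\partial_\eta b\).
A symbol \(a(s,\xi)\) is \emph{tame} if it is supported in a fixed compact
subset of \(T^*\Omega\) and each of its derivatives grows at most
polynomially in \(s\). The usual calculus holds for tame symbols, with
remainders \(O(h^js^C)\) in place of \(O(h^j)\). For real tame \(a\) put
\[
\mu(a)=\ip v{\Op(a)v}+\ip{v_t}{\Op(a)v_t}.
\]
Changing charts or cutoffs changes this function of \(s\) by a negligible
term. The anti-Wick quantization is given by a positive operator-valued
measure and differs from \(\Op\) by \(O(hs^C)\). Hence, for tame symbols,
\begin{equation}\label{eq:pos}
|q|\le a\quad\Longrightarrow\quad
|\ip f{\Op(q)f'}|\le\mu(a)+\text{negligible},\qquad f,f'\in\{v,v_t\}.
\end{equation}
For the same reason, \(\ip f{\Op(a)f}\) is monotone in \(a\) up to
negligible terms.

\begin{lemma}[Concentration in phase space]\label{lem:phase}
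If \(a\in C_c^\infty(T^*\Omega)\) vanishes near \(\cK\times\{0\}\), then
\(\mu(a)\) is integrable in \(s\).
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:away} and a partition of unity, it suffices to treat
\(a=b^2\), where \(b\) is real and supported in one chart and in
\(\{\eta\ne0\}\). Then \(\|\Op(b)v\|\le C\|h\nabla v\|+Ch\cN\), which is
square integrable by \eqref{eq:N}. By \eqref{eq:v},
\[
\frac d{ds}\,h\Re\ip{\Op(b)v}{\Op(b)v_t}
=\|\Op(b)v_t\|^2+O(\|\Op(b)v\|^2)+\text{negligible}.
\]
Integrate up to a sequence of times at which \(\cN\) is bounded.
\end{proof}

Near \(\cK\times\{0\}\) put \(p=\frac12(W-|\eta|^2)^{1/2}\). On
\(T^*\Omega\) put
\[
\Lambda=(|\eta|^2+|\nabla W|^2)^{1/2},\qquad
\Gamma=(\Lambda^2+s^{-4})^{1/2}.
\]
After multiplication by a fixed cutoff, all powers of \(\Gamma\) are tame,
and \(\Gamma\) itself is Lipschitz in \(\xi\) uniformly in \(s\). We use two
classical theorems.
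\begin{itemize}
\item[(\L)] \emph{The \L ojasiewicz inequality} \cite{Loj}. If \(f\) is
real analytic near \(0\) and \(f(0)=0\), then
\(|f|^\vartheta\le C|\nabla f|\) near \(0\) for some \(\vartheta\in(0,1)\).
\item[(CS)] \emph{The global centre-stable manifold theorem} \cite{Vdb}.
Let \(\xi=(\xi_{cs},\xi_u)\) be the splitting that corresponds to the
eigenvalues of a matrix \(B\) with nonpositive and positive real parts.
Let \(k\ge1\), and let \(Q\) be a smooth compactly supported vector field
with \(Q(0)=0\). If \(\sup|DQ|\) is small enough in terms of \(B\) and
\(k\), then \(B\xi+Q(\xi)\) has an invariant graph
\(\xi_u=\Xi(\xi_{cs})\). The derivatives of \(\Xi\) of order at most \(k\)
are bounded, and \(\sup|D\Xi|\to0\) as \(\sup|DQ|\to0\).
\end{itemize}

Fix \(\omega_0\in\cK\) and a chart centred at \(\omega_0\), orthonormal at
that point. We make three local constructions, for both signs.

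\emph{A model flow.}
Let \(p_2\) be the quadratic Taylor polynomial of \(p\) at \(\xi=0\). Put
\(\tilde p=p_2+\chi(\xi/r_0)(p-p_2)\), where \(\chi\in C_c^\infty\) equals
one near \(0\), and define vector fields by
\[
Z_\pm a=\pm\{a,\tilde p\}-\eta\cdot\partial_\eta a .
\]
Their nonlinear parts have derivative \(O(r_0)\). With \(p_0=p(0)\), the
linear parts are
\[
\dot y=\pm\frac{\eta}{4p_0},\qquad
\dot\eta=\pm\frac{W''(\omega_0)y}{8p_0}-\eta .
\]
Rotate the chart so that \(W''(\omega_0)\) is diagonal, with entries
\(\nu_j\). The eigenvalues of the linear part solve
\(\lambda(\lambda+1)=\nu_j/(32p_0^2)\). Those with positive real part are
real, and there is one for each \(\nu_j>0\). The corresponding linear
eigenfunction is \(y_j\) plus a multiple of \(\eta_j\). We take these
functions as the coordinates \(\xi_u\). By Lemma~\ref{lem:unstable}, we may
assume that \(\nu_1>0\).

Apply (CS) with \(r_0\) small and with \(k\) large enough for the symbol
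calculus in dimension \(n-1\). Put \(\sigma=\xi_u-\Xi(\xi_{cs})\). The
function \(Z_\pm\sigma\) vanishes on the graph, so Taylor's formula in
\(\xi_u\) gives
\begin{equation}\label{eq:sigma}
Z_\pm\sigma=M\sigma,\qquad M+M^{\mathsf T}\ge2\lambda_0>0,\qquad
\partial_{y_1}\sigma_1\ge\tfrac12
\end{equation}
on the whole phase space. Here \(M(\xi)\) is uniformly close to a positive
diagonal matrix and has bounded derivatives up to order \(k-1\).

\emph{A Lyapunov function.}
Put \(f_\pm=p-p_0\pm\iota\,\eta\cdot\nabla W\). Where \(\tilde p=p\),
\[
Z_\pm f_\pm=\frac{|\eta|^2}{4p}+\iota\frac{|\nabla W|^2}{8p}
+\iota\,O(|\eta|\Lambda).
\]
Fix \(\iota>0\) small. The functions \(f_\pm\) are analytic on \(T^*S\)
near \((\omega_0,0)\), and \(|\nabla f_\pm|\le C\Lambda\). By (\L), near
\(\xi=0\),
\begin{equation}\label{eq:loj}
Z_\pm f_\pm\ge c\Lambda^2,\qquad |f_\pm|^\vartheta\le C\Lambda .
\end{equation}

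\emph{Incoming and outgoing parts.}
Let \(b\) be a real cutoff, equal to one near \(\xi=0\), and supported in
an open set on which \(\tilde p=p\) and \eqref{eq:loj} holds. Define
\[
\psi_\pm=\Op(b)v_t\pm i\Op(bp)v .
\]
Since \(h\) depends on \(s\), we have
\(\partial_s\Op(a)=\Op(\partial_sa-\eta\cdot\partial_\eta a)\). Equation
\eqref{eq:v} and the composition formula give
\begin{equation}\label{eq:psi}
\partial_s\psi_\pm=\pm\frac ih\Op(\tilde p)\psi_\pm
+\Op(q_0)v+\Op(q_1)v_t+\text{negligible}.
\end{equation}
The symbols \(q_0,q_1\) are smooth, independent of \(s\), and supported in
\(\supp b\). Each of their terms contains a Poisson bracket with \(p\) or a
factor \(\eta\). Hence
\begin{equation}\label{eq:q}
|q_0|+|q_1|\le C\Lambda .
\end{equation}

By compactness, finitely many of these cutoffs \(b_j\) satisfy
\(\sum b_j^2\ge1\) near \(\cK\times\{0\}\).

\subsection{An improved propagation estimate}
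The errors in \eqref{eq:psi} vanish only to first order on
\(\cK\times\{0\}\). The next lemma shows that they are nevertheless
integrable. It is the analogue of the finite length of a trajectory of an
analytic gradient flow.

\begin{lemma}[\L ojasiewicz estimate]\label{lem:length}
For every real \(a\in C_c^\infty(T^*\Omega)\), the function
\(\mu(a^2\Gamma)\) is integrable in \(s\).
\end{lemma}

\begin{proof}
For each \(b_j\) and each sign, define near \(\supp b_j\)
\[
G=\int_0^{f_\pm}(\tau^2+s^{-4/\vartheta})^{-\vartheta/2}\,d\tau ,
\]
and extend it to a bounded tame symbol. By \eqref{eq:loj}, near
\(\supp b_j\),
\[
Z_\pm G\ge\frac{c\Lambda^2}{\Gamma}\ge c(\Gamma-s^{-2}),\qquad
|G|\le C\Lambda^{(1-\vartheta)/\vartheta},\qquad
|\partial_sG|\le Cs^{-1-2(1-\vartheta)/\vartheta}.
\]
By \eqref{eq:psi}, up to a negligible term,
\[
\frac d{ds}\ip{\psi_\pm}{\Op(G)\psi_\pm}
=\ip{\psi_\pm}{\Op(\partial_sG+Z_\pm G)\psi_\pm}
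+2\Re\ip{\Op(G)\psi_\pm}{\Op(q_0)v+\Op(q_1)v_t}.
\]
Sum over \(j\) and over both signs. The mixed terms in \(v,v_t\) cancel in
\(\sum_\pm\ip{\psi_\pm}{\Op(\Gamma)\psi_\pm}\). By \eqref{eq:N}, the first
terms on the right therefore add up to at least
\(c\mu(\Gamma\sum b_j^2)\) minus an integrable function.

By \eqref{eq:q}, the second terms have symbols bounded by \(C|G|\Lambda\).
Moreover, \(G\to0\) uniformly in \(s\) as \(\xi\) approaches
\(\cK\times\{0\}\). For each \(\iota>0\), these symbols are thus bounded by
\(\iota\Gamma\sum b_j^2+a_\iota\), where \(a_\iota\ge0\) is a fixed symbol
that vanishes near \(\cK\times\{0\}\). Apply \eqref{eq:pos} and
Lemma~\ref{lem:phase}, take \(\iota\) small, and integrate up to times at
which \(\cN\) is bounded. It follows that \(\mu(\Gamma\sum b_j^2)\) is
integrable. A second use of Lemma~\ref{lem:phase} completes the proof.
\end{proof}

\subsection{Exclusion of the unstable channels}

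\begin{lemma}[Decay near a central configuration]\label{lem:decay}
For each \(b_j\) and each sign, \(\|\psi_\pm(s)\|\to0\) as \(s\to\infty\).
\end{lemma}

\begin{proof}
Write \(\psi=\psi_\pm\), and take a real cutoff \(a\) in the chart, equal
to one near \(\supp b_j\). By \eqref{eq:psi}, \eqref{eq:q}, \eqref{eq:pos}
and Lemma~\ref{lem:length}, the derivative of \(\|\psi\|^2\) is integrable.
Let \(m=\lim\|\psi\|^2\).

\emph{A backward solution.}
Put \(K=\Op(a\Gamma^{1/2})\). For \(s_0<s_1\), solve
\[
\partial_s\Psi=\pm\frac ih\Op(\tilde p)\Psi+K^2\Psi
\quad(s_0\le s\le s_1),\qquad \Psi(s_1)=\psi(s_1).
\]
The generator is a quadratic Hamiltonian plus an operator that maps \(L^2\)
to the Schwartz space, so \(\Psi\) is a Schwartz function. Also,
\[
\|\Psi(s)\|^2+2\int_s^{s_1}\|K\Psi\|^2=\|\psi(s_1)\|^2\le C .
\]
Since \(\Op(q_l)=K\Op(q_l\Gamma^{-1/2})+O(hs^C)\), equation \eqref{eq:psi}
gives
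\[
\frac d{ds}\ip\Psi\psi
=\ip{K\Psi}{K\psi+\Op(q_0\Gamma^{-1/2})v+\Op(q_1\Gamma^{-1/2})v_t}
+\text{negligible},
\]
uniformly in \(s_1\). The squared norm of the second entry is at most
\(C\mu(a^2\Gamma)\) plus a negligible term. By Lemma~\ref{lem:length},
\begin{equation}\label{eq:pairing}
\sup_{s_1>s_0}\bigl|\,\|\psi(s_1)\|^2-\ip{\Psi(s_0)}{\psi(s_0)}\bigr|
\longrightarrow0\qquad(s_0\to\infty).
\end{equation}

\emph{Localization on the centre-stable manifold.}
Let \(\Theta=\Op(\sigma)\), a vector of operators. The derivatives of
\(\sigma\) of orders \(1\) to \(k\) are bounded, and the Weyl commutator
formula is exact for \(p_2\). By \eqref{eq:sigma},
\[
\partial_s\Theta\pm\frac ih[\Theta,\Op(\tilde p)]
=\Op(M\sigma)+O(h)=\Op(M)\Theta+O(h).
\]
Since \(a^2\Gamma\) is uniformly Lipschitz,
\[
[\Theta,K^2]=-ih\Op(\{\sigma,a^2\Gamma\})+O(h^2s^C)=O(h).
\]
G\aa rding's inequality and \(K^2\ge0\) now give, for large \(s\),
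\[
\frac d{ds}\|\Theta\Psi\|\ge\frac{\lambda_0}2\|\Theta\Psi\|-Ch .
\]
Thus \(\|\Theta\Psi(s_0)\|\le Ce^{-\lambda_0(s_1-s_0)/2}\cN(s_1)+Ce^{-s_0}\).
For each large \(s_0\), we can use \eqref{eq:N} to choose \(s_1\) such that
\begin{equation}\label{eq:small}
\|\Theta\Psi(s_0)\|\le Ce^{-s_0},
\end{equation}
with \(C\) independent of \(s_0\).

\emph{The uncertainty principle.}
We now work at time \(s_0\), so that \(h=e^{-s_0}\). Let \(D=\Op(\eta_1)\),
fix \(\iota>0\), and put \(T=(1+D^2/\iota^2)^{1/2}\). The last inequality in
\eqref{eq:sigma} and the sharp G\aa rding inequality give
\[
\frac ih\bigl[\arctan(D/\iota),\Op(\sigma_1)\bigr]
\ge\frac1{2\iota}T^{-2}-C_\iota h .
\]
By \eqref{eq:small}, the expectation of the left side in \(\Psi\) is
bounded independently of \(\iota\) and \(s_0\). Hence
\(\|T^{-1}\Psi\|^2\le C\iota+C_\iota h\), and
\[
|\ip\Psi\psi|\le(C\iota+C_\iota h)^{1/2}
\bigl(\|\psi\|+\iota^{-1}\|D\psi\|\bigr).
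\]
Up to a negligible term, \(\|D\psi\|^2\le C\mu(a^2\Gamma)\). Therefore
\(\|D\psi(s_0)\|\to0\) along a sequence \(s_0\to\infty\). Passing to this
sequence in \eqref{eq:pairing} gives \(m\le C\iota^{1/2}\). As \(\iota\) is
arbitrary, \(m=0\).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:noflux}]
By \eqref{eq:current} and \eqref{eq:two}, the contribution of the region
\(\rho<\kappa_0R\) tends to zero. Put
\(S_0=\{\omega\in S:\rho(\omega)\ge\kappa_0\}\). By Cauchy--Schwarz and
\eqref{eq:N}, it remains to show that
\(\int_{s_0}^{s_0+1}\|v\|^2_{L^2(S_0)}\,ds\to0\). A partition of phase
space gives
\[
\|v\|_{L^2(S_0)}^2\le C\sum_j\|\Op(b_jp)v\|^2+\mu(a)
+C\|h\nabla v\|_{L^2(\Omega)}^2+\text{negligible},
\]
where \(a\ge0\) vanishes near \(\cK\times\{0\}\). Since
\(2i\Op(b_jp)v=\psi_+-\psi_-\), the sum tends to zero by
Lemma~\ref{lem:decay}. The remaining terms are integrable by
Lemma~\ref{lem:phase} and \eqref{eq:N}.
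\end{proof}

\section{Convergence and universality}\label{sec:conv}
Until Subsection~\ref{subsec:complete}, fix \(\varphi\) with
\(\Im\varphi_\alpha>0\) for all \(\alpha\).

\subsection{Dissipativity of the limiting operator}

\begin{theorem}[Dissipativity]\label{thm:diss}
For every system and every \(u\in\cD(\varphi)\), one has
\(\Im\ip u{\cL u}\le0\).
\end{theorem}

\begin{proof}
By \eqref{eq:ims} and the integrability of \(|u||\nabla u|\), we may assume
that \(u\) has compact support. We use induction on \(\dim X\). For a
single pair, expand \(u\) in spherical harmonics and apply
Lemma~\ref{lem:pair}. The expansion of \(\ip u{\cL u}\) converges
absolutely, because \(\rho^{-3/2}u\) and \(\rho^{3/2}\cL u\) are in \(L^2\).

Let \(\dim X\ge6\). Suppose first that \(u\) is supported in a small ball
about a point \(x_0\ne0\). If \(x_0\notin\cC\), then
\(\Im\ip u{\cL u}=0\). Otherwise, the pairs with \(r_\alpha(x_0)=0\) form a
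system in a space \(X^a\perp x_0\) of smaller dimension. Mark the objects
of this system by a superscript \(a\). On the ball, \(\rho\asymp\rho^a\),
and \(U-U^a\) is real and bounded.

Expand \(u\) in a Fourier series in \(x_a\), on a cube that contains the
projection of the ball. The coefficients \(u_k(x^a)\) satisfy
\[
\cL^au_k=\bigl(\cL u+(U-U^a)u\bigr)_k-|k|^2u_k .
\]
They inherit (D1) and (D2) by Cauchy--Schwarz. They inherit (D3), because
the Fourier factor, cut off outside the ball, can be included in the test
function \(g\). Parseval's identity and the induction hypothesis give
\[
\Im\ip u{\cL u}=\sum_k\Im\ip{u_k}{\cL^au_k}\le0 .
\]

If \(u\) vanishes near the origin, sum \eqref{eq:ims} over a finite
partition \(\sum\chi_j^2=1\) subordinate to such balls. The gradient terms
cancel. For general \(u\), apply \eqref{eq:ims} with a cutoff that vanishes
for \(R\le\delta\) and equals one on \(\supp u\cap\{R\ge2\delta\}\). The
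gradient term tends to zero by Proposition~\ref{prop:noflux}.
\end{proof}

\subsection{Convergence with two-body losses}
Put \(\rho_\eps=\max(\rho,\eps)\) and
\(e_\eps(u)=\rho_\eps^2|\nabla u|^2+\rho_\eps^{-4}|u|^2\).

\begin{lemma}[Uniform flux bound]\label{lem:uniform}
Let \(z\) lie in a bounded subset of \(\{\Im z>0\}\), and let \(\eps\) be
small. Suppose that \((H_\eps(\varphi)-z)u=F\), and put
\[
\mathcal B=|\ip uF|+\int_{\rho\le1}\rho_\eps^3|F|^2 .
\]
Then \(\Im z\,\|u\|^2\le\mathcal B\), and
\begin{equation}\label{eq:uniform}
\int_{\delta\le\rho_\eps\le2\delta}e_\eps(u)
\le C\mathcal B+C\int_{\rho\le C_1\delta}|u|^2,\qquad
\eps\le\delta\le1/C_1 .
\end{equation}
\end{lemma}

\begin{proof}
Taking imaginary parts gives
\[
\Im z\,\|u\|^2+\sum_\alpha\Im\lambda_\alpha\,\eps^{-4}
\int w_\alpha(r_\alpha/\eps)|u|^2=-\Im\ip uF .
\]
Here \(\Im\lambda_\alpha=\Im\varphi_\alpha/\beta_\alpha>0\). The lower
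bound on \(w_\alpha\) implies that
\(\eps^{-4}\int_{\rho\le8L\eps}|u|^2\le C\mathcal B\). Test the equation
with \(\chi(\rho/\eps)^2u\), where \(\chi=1\) on \([0,4L]\) and \(\chi=0\)
on \([8L,\infty)\). Since \(\Re V_\eps\ge-C\eps^{-6}\), we obtain
\(\eps^2\int_{\rho\le4L\eps}|\nabla u|^2\le C\mathcal B\). This proves
\eqref{eq:uniform} for \(\delta\le2L\eps\). For larger \(\delta\), apply
\eqref{eq:shell} with source \(F+zu\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Fix \(f\in L^2\) and \(\Im z>0\), and let
\(u_\eps=(H_\eps(\varphi)-z)^{-1}f\). These functions are bounded in
\(L^2\), and hence in \(H^2(\{\rho>\delta\})\) for each fixed \(\delta\).
By Lemma~\ref{lem:uniform},
\[
\int_{\rho\le\delta}|u_\eps|^2\le C\delta^4\quad(\delta\ge\eps),\qquad
\int_X|u_\eps||\nabla u_\eps|\le C .
\]
Let \(\chi\) vanish for \(R\le M\) and equal one for \(R\ge2M\). Testing
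the equation with \(\chi^2u_\eps\) gives
\(\Im z\,\|\chi u_\eps\|^2\le C\|\chi f\|+C/M\). Every sequence
\(\eps\downarrow0\) therefore has a subsequence along which
\(u_\eps\to u\) in \(L^2(X)\). The limit solves \((\cL-z)u=f\) off \(\cC\),
and it satisfies (D2) by \eqref{eq:uniform}.

To verify (D3), take \(\alpha,Y,g\) as there and put
\[
\Psi_\eps(r\omega+y)=\chi(r)\,r^{-1}j_\eps(r)\,Y(\omega)\,g(y).
\]
Here \(\chi=1\) near \(0\), and its support is so small that the other
pairs remain separated. Define \(\Psi\) in the same way with \(j_\varphi\).
On the common support, the other pair potentials converge uniformly, and
\(\eps^{-6}v_*(x/\eps)\) tends to zero boundedly almost everywhere. By
Lemma~\ref{lem:wkb}, \(\Psi_\eps\to\Psi\) and
\(H_\eps(\varphi)\Psi_\eps\to\cL\Psi\) in \(L^2\). The bilinear identity
\(\int\Psi_\eps H_\eps(\varphi)u_\eps=\int u_\eps H_\eps(\varphi)\Psi_\eps\)
thus yields \(\int\Psi\cL u=\int u\cL\Psi\). By Green's formula on
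\(\{r_\alpha>r\}\), the Wronskian of \(j_\varphi\) and \(u_{Y,g}\) tends to
zero as \(r\downarrow0\). Since \(l_\ell u_{Y,g}\) is square integrable
near \(0\), Lemma~\ref{lem:pair} gives (D3).

Hence \((H(\varphi)-z)u=f\). By Theorem~\ref{thm:diss} this equation has at
most one solution, so the whole family converges. The operator
\(H(\varphi)\) is densely defined and dissipative, and \(H(\varphi)-z\) is
onto. It is therefore maximal dissipative. The semigroups converge by the
Trotter--Kato theorem \cite[Ch.~IX]{Kato}.
\end{proof}

\subsection{Estimates up to the threshold}
For \(k>0\) put \(\|u\|_k^2=\|\nabla u\|^2+k^2\|u\|^2\), and let
\(\|\cdot\|_{k,*}\) be the dual norm. Hardy's inequality in each
\(X^\alpha\) gives
\begin{equation}\label{eq:hardy}
\|\rho^{-1}u\|\le C\|\nabla u\|,\qquad \|F\|_{k,*}\le C\|\rho F\| .
\end{equation}
The following lemma is proved in Appendix~\ref{app}. In it, \(\cL u\) is
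understood as a distribution on all of \(X\).

\begin{lemma}[Virial inequality]\label{lem:virial}
For every system and every \(\iota>0\) there is \(C_\iota\) such that
\[
\|u\|_k\le C_\iota\|(\cL+k^2)u\|_{k,*}+\iota\|\rho^{-5}u\|
\]
for all \(k>0\) and all \(u\in H^1(X)\) with \(\rho^{-5}u\in L^2\).
\end{lemma}

Put \(m=\min(\rho_\eps,1)\) and
\[
\|u\|_+^2=\int\bigl(m^3|\nabla u|^2+m^{-1}\rho_\eps^{-2}|u|^2\bigr),\qquad
\|F\|_-^2=\int m\rho_\eps^2|F|^2 .
\]
Fix \(M>0\) and let \(\mathcal Q=\{z:\Re z\le0<\Im z,\ |z|\le M\}\).

\begin{proposition}[Uniform resolvent estimate]\label{prop:lap}
For all small \(\eps\), all \(z\in\mathcal Q\) and all \(u\) in the domain
of \(H_\eps(\varphi)\),
\begin{equation}\label{eq:lap}
\|u\|_+\le C\|(H_\eps(\varphi)-z)u\|_- .
\end{equation}
If \(f\in L^2\) has compact support, the functions
\(z\mapsto\ip f{(H_\eps(\varphi)-z)^{-1}f}\) are uniformly equicontinuous
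on \(\mathcal Q\).
\end{proposition}

\begin{proof}
Put \(F=(H_\eps(\varphi)-z)u\) and \(\mathcal B=|\ip uF|+\|F\|_-^2\). Since
\(|\ip uF|\le\|u\|_+\|F\|_-\), it suffices to show that
\(\|u\|_+^2\le C\mathcal B\). Let \(P(\delta)=\int_{\rho\le\delta}|u|^2\).
Summing \eqref{eq:uniform} over dyadic shells gives
\(P(\delta)\le C\delta^4(\mathcal B+P(C_1\delta))\). Use this twice and
insert the result in \eqref{eq:uniform}:
\begin{equation}\label{eq:boot}
\int_{\delta\le\rho_\eps\le2\delta}e_\eps(u)
\le C\mathcal B+C\delta^8\|u\|_+^2,\qquad \eps\le\delta\le1/C_1 .
\end{equation}
Let \(\tilde u=\chi(\rho/\delta)u\), where \(\chi=0\) on \([0,1]\) and
\(\chi=1\) on \([2,\infty)\). Choose \(\delta_0\) so small that, by
\eqref{eq:boot}, the region \(\rho\le\delta_0\) contributes at most
\(C\mathcal B+\frac12\|u\|_+^2\) to \(\|u\|_+^2\). For
\(\delta\le\delta_0/2\), \eqref{eq:hardy} and \eqref{eq:boot} then give
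\begin{equation}\label{eq:outer}
\|u\|_+^2\le C\mathcal B+C\|\nabla\tilde u\|^2,\qquad
\|\rho^{-5}\tilde u\|^2\le C_\delta\mathcal B+C\|u\|_+^2 .
\end{equation}
With \(k^2=|z|\),
\[
(\cL+k^2)\tilde u=\chi F+(k^2+z)\tilde u-[\Delta,\chi]u+(n_1+n_2)\tilde u .
\]
On \(\mathcal Q\) we have \(|k^2+z|\le2\Im z\). By \eqref{eq:hardy},
Lemma~\ref{lem:uniform}, \eqref{eq:boot} and \eqref{eq:n}, the squared dual
norms of the four terms are at most
\[
C_\delta\mathcal B,\qquad 4\Im z\,\|u\|^2\le4\mathcal B,\qquad
C_\delta\mathcal B+C\delta^6\|u\|_+^2,\qquad
C(\eps/\delta)^{2\gamma}\|\rho^{-5}\tilde u\|^2 .
\]
Lemma~\ref{lem:virial} and \eqref{eq:outer} yield
\[
\|u\|_+^2\le C_{\iota,\delta}\mathcal B
+C\bigl[\iota^2+C_\iota^2\bigl(\delta^6+(\eps/\delta)^{2\gamma}\bigr)\bigr]\|u\|_+^2 .
\]
Choose \(\iota\), then \(\delta\), and then \(\eps\) small. This proves
\eqref{eq:lap}.

Now let \(u\) and \(u'\) be the images of \(f\) under the resolvents at
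\(z,z'\in\mathcal Q\). By \eqref{eq:lap}, \(\|u\|_+\le C\). Given
\(\iota>0\), choose a logarithmic cutoff \(\chi\in C_c^\infty(X)\), equal
to one on \(\supp f\cup\{R\le1\}\), with
\(R|\nabla\chi|+R^2|\Delta\chi|\le\iota\). Then
\[
(H_\eps(\varphi)-z')(\chi u-u')=(z-z')\chi u-[\Delta,\chi]u .
\]
Since \(\rho\le CR\), we have \(\|[\Delta,\chi]u\|_-\le C\iota\|u\|_+\).
By \eqref{eq:lap},
\[
|\ip f{u-u'}|=|\ip f{\chi u-u'}|\le C\iota+C_\iota|z-z'| . \qedhere
\]
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{thm:main}}
\label{subsec:complete}
Let \(\varphi\) be real.

\begin{proof}[Proof of part \textup{(ii)}]
Let \(\Im z>0\), and let \(I^+\) be the upper semicircle with the same
initial and final points as \(I\). For small \(\eps\), the resolvent is
holomorphic in \(\tau\) near the closed half-disc and bounded on it by
\(1/\Im z\). By Cauchy's theorem, part (i) and dominated convergence,
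\[
\int_I(H_\eps(\varphi+\tau)-z)^{-1}\,d\tau\longrightarrow
\int_{I^+}(H(\varphi+\tau)-z)^{-1}\,d\tau
\]
strongly. The right side does not involve the short-range model. The case
\(\Im z<0\) follows by complex conjugation. The functions \((E-z)^{-1}\) of
\(E\) span a dense subspace of \(C_0(\R)\), so the assertion holds for
\(\Phi\in C_0(\R)\).

If \(f\in C_c^\infty(X\setminus\cC)\), then \(\|H_\eps(\varphi+\tau)f\|\) is
bounded uniformly in \(\eps\) and \(\tau\in I\). The spectral measures of
\(f\) are therefore tight. Such \(f\) are dense, so the assertion extends
to bounded continuous \(\Phi\).
\end{proof}

\begin{proof}[Proof of part \textup{(iii)}]
Fix \(\Im\tau>0\). By part (i) and Proposition~\ref{prop:lap},
\[
G_{\eps,\eta}(\tau):=\ip f{(H_\eps(\varphi+\tau)-E-i\eta)^{-1}f}
\longrightarrow
G(\tau):=\lim_{\eta'\downarrow0}\ip f{(H(\varphi+\tau)-E-i\eta')^{-1}f}
\]
as \((\eps,\eta)\to0\). On any fixed upper half-disc, for small \(\eps\),
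the functions \(\Im G_{\eps,\eta}\) are nonnegative, harmonic and
continuous up to the boundary. By the Herglotz representation, their
pointwise convergence implies weak convergence of their representing
measures. Harmonic measure has a positive continuous density on the open
diameter. Hence the measures \eqref{eq:loss} converge vaguely to the
boundary measure of \(\Im G\), which does not involve the short-range model.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:narrow}]
Take a continuous \(\Phi\) with \(\mathbf1_J\le\Phi\le\mathbf1_{J'}\). By
part (ii), for every model and small \(\eps\), the mean over \(I\) of
\(1-\ip f{\Phi(H_\eps(\varphi+\tau))f}\) is less than \(\eta^2\). Apply
Markov's inequality.
\end{proof}

\section{Concluding remarks}\label{sec:end}
By Theorem~\ref{thm:main}, the cores and the many-body forces do not affect
any spectral feature that survives averaging over an interval of
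scattering lengths. This applies to trimers, tetramers and larger clusters
alike. The theorem concerns single-channel potentials. It does not locate
the peaks of the limiting spectrum, for which only numerical information
is available \cite{WDEG,Mestrom}.

It remains open whether the average can be removed for real phases. The
possible obstruction is a wave that reaches the core region through a
number of binary collisions tending to infinity with \(1/\eps\), and then
returns. The answer does not depend on the model. Indeed, by part (ii), the
functions \(\tau\mapsto\Phi(H_\eps(\varphi+\tau))f\) converge weakly in
\(L^2(I;L^2(X))\), and their norms converge, both to model-independent
limits. If they converge in measure for one model, they therefore do so
for all models.

\appendix
\section{Technical lemmas}\label{app}

\subsection{The zero-energy solutions}
\begin{proof}[Proof of Lemma~\ref{lem:wkb}]
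Put \(k=\eps^{-2}\) and \(\xi=r/\eps\), and let \(\xi_0\) be the zero of
\(v\). The equation becomes \(j''=Qj\), where
\(Q=k^2v-k\lambda w+\ell(\ell+1)\xi^{-2}\) and \(\lambda\) is bounded. The
Lax--Milgram lemma on a small ball gives a nonzero regular solution, and it
vanishes at \(\xi=0\).

\emph{The turning point.}
In the variable \(t=(k^2|v'(\xi_0)|)^{1/3}(\xi-\xi_0)\), the equation is
\(j_{tt}=(-t+o(1))j\), locally uniformly. For \(t\le-1\) and large \(k\) we
have \(\Re Q\ge0\). There \(|j|^2\) is convex, and hence nondecreasing. If
we normalize the Cauchy data at \(t=0\), every limit is a solution of
Airy's equation that is bounded as \(t\to-\infty\). With a suitable
normalization, therefore, \(j\to\operatorname{Ai}(-t)\) in
\(C^1_{\mathrm{loc}}\).

\emph{The allowed region.}
We use the Liouville transformation \cite{Olver}. Put
\(\sigma=k\int_{\xi_0}^\xi|v|^{1/2}\), and let \(J\) be a constant multiple
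of \(|v|^{1/4}j\). Then
\[
J_{\sigma\sigma}+(1+m_1+m_2)J=0,\qquad m_1=\frac{\lambda w}{k|v|},\qquad
|m_2|\le\frac{C}{k^2|v|(\xi-\xi_0)^2}.
\]
By the asymptotics of the Airy function, the constant can be chosen so that
the Cauchy data of \(J\) at any fixed large \(\sigma=M\) are those of
\(\cos(\sigma-\pi/4)\), up to \(O(1/M)+o(1)\). On the interval from
\(\sigma=M\) to \(\xi=r/\eps\), with \(r\le1\) fixed, the supremum and the
total variation of \(m_1\) are \(o(1)\). Moreover,
\[
\int|m_1|\,d\sigma\le C,\qquad
\frac12\int m_1\,d\sigma=\beta\lambda+o(1),\qquad
\int|m_2|\,d\sigma\le C(M^{-1}+r^2)+o(1).
\]
Gronwall's inequality, applied to \(J_\sigma\pm i\sqrt{1+m_1}\,J\), shows
that \(J\) and \(J_\sigma\) are bounded, and that at \(\xi=r/\eps\),
\[
J=\cos(\sigma+\beta\lambda-\pi/4)+O(M^{-1}+r^2)+o(1).
\]
At this point \(\sigma=k\int_{\xi_0}^\infty|v|^{1/2}-\zeta(r)+o(1)\). By
\eqref{eq:phase}, the cosine equals \(\pm\cos(\zeta(r)-\varphi)+o(1)\),
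with a sign that depends only on \(\eps\).

Set \(j_\eps=\pm c^{1/4}\eps^{3/2}|v|^{-1/4}J\), continued to
\(\xi\le\xi_0\) as a multiple of \(j\). Up to and near the turning point,
\(j_\eps=O(\eps^{3/2}k^{1/6})\). Hence \(j_\eps\) is uniformly bounded on
\((0,1]\). Every limit in \(C^1_{\mathrm{loc}}\) solves \(l_\ell j=0\).
Letting \(M\to\infty\), we see that it equals
\(r^{3/2}[\cos(\zeta-\varphi)+O(r^2)]\). It is therefore \(j_\varphi\).
\end{proof}

\subsection{The virial inequality}
\begin{proof}[Proof of Lemma~\ref{lem:virial}]
We use induction on \(\dim X\). If the inequality fails for some \(\iota\),
there are \(u_j\) and \(k_j\) with
\[
\|u_j\|_{k_j}=1,\qquad \|\rho^{-5}u_j\|\le C,\qquad
\|(\cL+k_j^2)u_j\|_{k_j,*}\to0 .
\]

\emph{Local convergence.}
We claim that a subsequence tends to zero in \(L^2_{\mathrm{loc}}\). This
is clear if \(k_j\) is unbounded. Otherwise we may assume that
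\(k_j\to k\ge0\) and that \(u_j\to u\) weakly in \(\dot H^1\) and strongly
in \(L^2_{\mathrm{loc}}\). Then \(ku\) and \(\rho^{-5}u\) belong to
\(L^2\), and \((\cL+k^2)u=0\). Following Weidmann \cite{Weidmann}, put
\(u^\lambda(x)=u(\lambda x)\). This function solves
\((-\Delta-\lambda^{-4}U+\lambda^2k^2)u^\lambda=0\). By \eqref{eq:hardy},
each equation may be tested with the other function. Subtracting gives
\[
(1-\lambda^{-4})\ip{u^\lambda}{Uu}+(\lambda^2-1)\ip{ku^\lambda}{ku}=0 .
\]
Divide by \(\lambda-1\) and let \(\lambda\to1\). We obtain
\(4\ip u{Uu}+2\|ku\|^2=0\), so \(u=0\). For each ball \(B\), H\"older's
inequality now gives
\begin{equation}\label{eq:local}
\int_BU|u_j|^2\le\|u_j\|_{L^2(B)}^{4/5}\|\rho^{-5}u_j\|^{6/5}\longrightarrow0 .
\end{equation}

\emph{Partition of unity.}
Let \(\theta>0\). Choose \(0\le\chi\le1\) with bounded support, equal to
one on \([0,\theta^{-1}]\), and with \(|\chi'(r)|\le\theta/r\). For each
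set \(\mathcal S\) of pairs put
\[
\chi_{\mathcal S}=\prod_{\alpha\in\mathcal S}\chi(r_\alpha)
\prod_{\alpha\notin\mathcal S}(1-\chi(r_\alpha)),\qquad
U_{\mathcal S}=\sum_{\alpha\in\mathcal S}c_\alpha r_\alpha^{-6}.
\]
Then \(\sum\chi_{\mathcal S}=1\) and
\(|\nabla\chi_{\mathcal S}|\le C\theta/\rho\). For \(\theta\le1\), also
\(U-U_{\mathcal S}\le C\theta\rho^{-2}\) on \(\supp\chi_{\mathcal S}\).
Write \([\Delta,\chi_{\mathcal S}]u=\operatorname{div}(u\nabla\chi_{\mathcal S})
+\nabla\chi_{\mathcal S}\cdot\nabla u\). By \eqref{eq:hardy},
\[
\|(-\Delta-U_{\mathcal S}+k_j^2)\chi_{\mathcal S}u_j\|_{k_j,*}\le C\theta+o(1).
\]

If \(\mathcal S\) spans \(X\), then \(\chi_{\mathcal S}\) has compact
support. Testing with \(\chi_{\mathcal S}u_j\) and using \eqref{eq:local}
gives \(\|\chi_{\mathcal S}u_j\|_{k_j}^2\le C\theta+o(1)\).

Otherwise, take the Fourier transform in the directions orthogonal to the
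span of \(\mathcal S\). This replaces \(k_j^2\) by \(k_j^2+|p|^2\), and the
induction hypothesis applies for each \(p\). For empty \(\mathcal S\) the
inequality is trivial. Since \(U_{\mathcal S}\le U\), we obtain for every
\(\iota'>0\)
\[
\|\chi_{\mathcal S}u_j\|_{k_j}\le C_{\iota'}(C\theta+o(1))+C\iota' .
\]
Summing over \(\mathcal S\) gives
\(1\le C\theta^{1/2}+CC_{\iota'}\theta+C\iota'\). Choosing first \(\iota'\)
and then \(\theta\) small, we reach a contradiction.
\end{proof}

\end{document}
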